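\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\UB}{\mathbb{B}}
\newcommand{\Ha}{\mathcal{H}^2}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Self-contact and symmetry breaking in the ground states of heavy Newtonian self-gravitating elastic bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the states of least energy of an isolated, self-gravitating elastic body of large mass, with no symmetry assumption and no restriction on the strain. The reference shape is an arbitrary smooth domain. The material belongs to an explicit class, containing many Ogden materials, whose response to strong compression is polytropic. We show that, as the mass tends to infinity, the density converges to that of the Lane--Emden fluid ball, while almost all of the surface of the body is folded into the interior. We then prove that every ground state of sufficiently large mass touches itself and is not a classical solution of the zero-traction boundary value problem. In particular the ground states of a heavy, homogeneous and isotropic ball of such a material are not spherically symmetric.
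\end{abstract}

\section{Introduction}

The mass density $\rho$ and the Cauchy stress $\sigma$ of a body at rest, surrounded by vacuum and subject only to its own Newtonian gravity, satisfy
\begin{equation}\label{static}
\mathrm{Div}\,\sigma=\rho\nabla V\ \text{ in }\Omega,\qquad \sigma\cdot \mathbf{n}=0\ \text{ on }\partial\Omega,\qquad V(x)=-\int\frac{\rho(x')}{|x-x'|}\,dx'.
\end{equation}
Here $G=1$, $\mathbf{n}$ is the unit normal, and the region $\Omega$ filled by the body is one of the unknowns. For a barotropic fluid $\Omega$ is always a ball~\cite{Li}. If the pressure is $\kappa\rho^\gamma$ with $\gamma>4/3$, this ball, named after Lane and Emden, is also the state of least energy among all distributions of the same mass~\cite{LY,Lions,Rein}.

For elastic bodies the existence theory consists of three separate parts. Beig and Schmidt~\cite{BS} constructed regular solutions of arbitrary shape when gravity is weak. Alho and Calogero~\cite{AC1} introduced an Euler formulation of the spherically symmetric problem and used it to construct balls and shells with large strain; further materials are treated in~\cite{AC2,ACL,Cal}. Calogero and Leonori~\cite{CL} obtained bodies of arbitrary mass and reference shape by minimizing the energy. They proved that the boundary of these ground states has zero volume. They left open its regularity, as well as the question whether ground states solve the Lagrangian equations of equilibrium. It is natural to ask whether the three constructions describe the same objects. Is the physical boundary of a ground state an embedded, traction-free copy of the reference boundary? If the reference body is a ball, is the ground state one of the spherically symmetric solutions?

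In this paper we show that, for a large class of materials, both answers are negative as soon as the body is heavy enough. A simple member of the class is the isotropic, frame indifferent and polyconvex stored energy function
\begin{equation}\label{model}
W(F)=a|F|^4+a'|\cof F|^2+\frac{\kappa}{\gamma-1}(\det F)^{1-\gamma},\qquad a,a',\kappa>0,\quad \tfrac32\le\gamma\le4,
\end{equation}
whose reference state is stress-free when $\kappa=12a+4a'$. We fix the material and the reference shape, which is arbitrary, and let the size of the body grow. The rescaled density of the ground states then converges to the Lane--Emden density. However all of the reference boundary, apart from a vanishing fraction, ends up strictly inside the Lane--Emden ball and close to points where the surface touches itself. Classical solutions of~\eqref{static}, symmetric or not, exceed the fluid energy by an amount of larger order than the ground states do. Thus a heavy body of this kind folds onto itself, even if it is initially a perfect ball and no external force acts on it.

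The reason is the following. The outer layers of the Lane--Emden ball contain very little mass. If they are made from a thin skin covering the whole reference boundary, this skin must be stretched enormously in the normal direction. It is much cheaper to make them from many small lumps of material and to bury the rest of the surface. A buried surface, in turn, cannot withstand the interior pressure unless another part of the surface pushes against it.

Section~\ref{sec2} contains the definitions and the hypotheses on the material, and Section~\ref{examples} gives examples. The results are stated and proved in Section~\ref{analysis}. In Theorem~\ref{fold} we fold an arbitrary body onto the Lane--Emden ball with bounded shear. In Theorem~\ref{burial} we show that every deformation of comparable energy buries its surface, which rules out spherical symmetry. Theorem~\ref{contact}, our main result, establishes self-contact. Some facts on volume-preserving maps and the standard existence argument for ground states are given in the appendices.

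We end the Introduction with some related literature. The relativistic version of~\cite{BS} is proved in~\cite{ABS}, and non-spherical perturbations of spherical stars are constructed in~\cite{ABS2}. The gravitational instability of elastic planets was studied in the linear theory by Love~\cite{Love}. For radial perturbations in the non-linear theory see~\cite{JKCG} and, for expanding solutions,~\cite{JL}. It is well known that a free surface which is compressed laterally by external forces becomes unstable and forms creases~\cite{Biot,BM,HM,crease}. Those works test the stability of a given, usually homogeneous, state. In our problem the state is unknown and may be irregular, so we use a global comparison of energies instead. To our knowledge, the theorems below are the first to prove self-contact, or loss of spherical symmetry, for the ground states of a self-gravitating elastic ball.

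\section{Ground states of self-gravitating elastic matter}\label{sec2}

Let $\B\subset\R^3$ be a bounded, connected, open set with smooth boundary and unit volume. We use units in which the reference density is one, so the body of mass $M$ and shape $\B$ has reference configuration $M^{1/3}\B$. For a matrix $F$ with positive determinant we write
\[
J=\det F,\qquad K=\frac{|F|}{J^{1/3}},\qquad |F|^2=\mathrm{Tr}(F^TF).
\]
The distortion $K$ is invariant under dilations and measures the shear. We denote surface measure by $\Ha$ and the open unit ball by $\UB$. The notation $A\asymp A'$ means that $A/A'$ lies between two positive constants.

\begin{definition}
A deformation of $\B$ is a map $y\in W^{1,1}(\B;\R^3)$ that satisfies $\det\nabla y>0$ a.e.\ and is injective on a subset of full measure. It is called regular if $y\in W^{1,3}(\B)\cap C(\overline\B)$. The contact set of a regular deformation is
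\[
\mathcal{C}[y]=\{x\in\R^3:\ x=y(X)=y(X')\text{ for two distinct points }X,X'\in\partial\B\}.
\]
\end{definition}

As in~\cite{CN,CL}, this definition permits self-contact and forbids interpenetration. By the area formula, a deformation pushes Lebesgue measure forward to a measure $\rho_y\,dx$, and
\begin{equation}\label{area}
\rho_y\circ y=\frac1{\det\nabla y}\ \text{ a.e.},\qquad \int_\B f(y)\det\nabla y\,dX\le\int_{\R^3}f\,dx\quad\text{for all Borel functions }f\geq0.
\end{equation}

\begin{definition}
A ground state of mass $M$, for the stored energy function $W$, is a minimizer of
\[
E[\psi]=\int W(\nabla\psi)\,dX-\frac12\iint\frac{dX\,dX'}{|\psi(X)-\psi(X')|}
\]
among the regular deformations $\psi$ of $M^{1/3}\B$ with finite elastic energy. A classical equilibrium is a deformation of $M^{1/3}\B$ which is $C^2$ with positive Jacobian up to the boundary and solves
\[
\mathrm{DIV}\,\partial_FW(\nabla\psi)=(\nabla V)\circ\psi\ \text{ in the body},\qquad \partial_FW(\nabla\psi)\cdot N=0\ \text{ on its boundary},
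\]
where $N$ is the outward unit normal.
\end{definition}

The last two equations are the Lagrangian form of~\eqref{static}. We do not require a classical equilibrium to be injective on the boundary.

\begin{definition}\label{material}
The material is called asymptotically polytropic with exponents $(\gamma,p,d)$ if, up to an additive constant,
\[
W(F)=\frac{\kappa}{\gamma-1}J^{1-\gamma}+R(F),\qquad\kappa>0,
\]
where $R$ is a $C^1$ function such that
\begin{subequations}
\begin{align}
&cK^pJ^d\le R(F)\le\omega(K)\,(J^d+J^b),\label{growth}\\
&|\partial_FR(F)\,F^T|\le C\,R(F),\label{stress}\\
&\gamma>4/3,\qquad 1-\gamma<d\le b<\gamma,\qquad d\le p/3,
\end{align}
\end{subequations}
for some exponent $b$, some constants $c,C>0$ and some increasing function $\omega$.
\end{definition}

The inequality $d>1-\gamma$ says that, under compression, the pressure grows faster than the resistance to shear. Condition~\eqref{stress} is of the type introduced by Ball, see~\cite{Ball02}. Throughout the paper the material is asymptotically polytropic. We shall prove that the surface is buried when
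\begin{equation}\label{A}
\tfrac23p+d\ge\gamma,
\end{equation}
and that it touches itself when, in addition,
\begin{equation}\label{Bc}
\gamma\ge\tfrac32,\qquad p\ge4,\qquad p>6(1-d).
\end{equation}
For given $d$ and $\gamma\geq3/2$, both conditions hold if $p$ is large enough.

{\it Remark.} Ground states exist for every mass if $W$ is polyconvex and $R(F)\ge c|F|^q-C$ for some $q>3$, see Appendix~\ref{existence}. Polyconvexity is not used elsewhere, and neither is isotropy.

Next we recall what is needed about fluids. Consider
\[
\mathcal{F}[\rho]=\frac\kappa{\gamma-1}\int\rho^\gamma\,dx-\frac12\iint\frac{\rho(x)\rho(x')}{|x-x'|}\,dx\,dx'
\]
on the set of non-negative $\rho\in L^\gamma(\R^3)$ with unit mass. For $\gamma>4/3$ this functional has a minimizer $\rho_0$, unique up to translations, and every minimizing sequence is relatively compact in $L^1\cap L^\gamma$ up to translations~\cite{LY,Lions,Rein}. The minimizer is the Lane--Emden density. It is radial and continuous, and it is smooth and positive in the interior of its support, which is a ball. We center this ball at the origin. The unit of length is still free, and we choose it, thereby fixing the value of $\kappa$, so that the ball is $\overline\UB$. If $V_0$ is the potential of $\rho_0$, then $\rho_0^{\gamma-1}$ is a multiple of $(V_0(1)-V_0)_+$. In $\UB$ we have
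\begin{equation}\label{LE}
\nabla P_0+\rho_0\nabla V_0=0,\quad P_0:=\kappa\rho_0^\gamma,\qquad\qquad \rho_0(x)\asymp(1-|x|)^n,\quad n:=\frac1{\gamma-1}.
\end{equation}

To compare bodies of different mass $M\geq1$ we write
\[
\psi(X)=M^{1/3}\ell\;y(M^{-1/3}X),\qquad \ell=M^{-2/(9\gamma-12)},\qquad \varepsilon=\ell^{3(\gamma-1+d)}.
\]
Then $y$ is a deformation of $\B$, and $M^{1/3}\ell$ is the radius of the fluid ball of mass $M$. Moreover $\ell\le1$, and $\varepsilon\to0$ as $M\to\infty$. Since $M^{2/3}\ell^{-1}=\ell^{3-3\gamma}$, we obtain
\[
E[\psi]=M\ell^{3-3\gamma}\big(\mathcal{F}[\rho_0]+\varepsilon\,\Delta_M[y]\big),
\]
where
\begin{equation}\label{excess}
\Delta_M[y]=\frac{\mathcal{F}[\rho_y]-\mathcal{F}[\rho_0]}{\varepsilon}+\ell^{-3d}\int_\B R(\ell\nabla y)\,dX
\end{equation}
will be called the excess of $y$. We set $\Delta_M[y]=\infty$ if the elastic energy is infinite. Both terms in~\eqref{excess} are non-negative, and by~\eqref{growth}
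\begin{equation}\label{scaled}
cK^pJ^d\le\ell^{-3d}R(\ell F)\le\omega(K)(J^d+J^b).
\end{equation}
From now on ground states and classical equilibria are described by the rescaled map $y$. Translations do not change the energy, and we always translate $y$ so that $\|\rho_y-\rho_0\|_{L^1}$ is as small as possible.

\begin{definition}
A sequence of deformations $y_j$ of $\B$, with masses $M_j\to\infty$, is called a low energy sequence if $\sup_j\Delta_{M_j}[y_j]<\infty$.
\end{definition}

\section{Examples of stored energy functions}\label{examples}

In each example we specify the function $R$. Condition~\eqref{stress} holds for every term separately.

\subsubsection*{Ogden materials}
Let $R$ be a finite sum, with positive coefficients, of terms $\mathrm{Tr}\,(F^TF)^{\alpha_i/2}$ and $\mathrm{Tr}\,(\cof (F^TF))^{\beta_k/2}$. Let $p=\min_i\alpha_i$, and assume that all the degrees $\alpha_i$, $2\beta_k$ lie in $[p,3\gamma)$. Then Definition~\ref{material} holds with $d=p/3$. Conditions~\eqref{A} and~\eqref{Bc} reduce to
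\[
\gamma\ge3/2,\qquad p\ge\max(4,\gamma),
\]
and in this range ground states exist. The same computation applies to~\eqref{model}. The choice $\alpha_1=10$, $\beta_1=5$, $\gamma=7$ also satisfies the hypotheses of~\cite{CL}, so our results apply to ground states constructed there.

\subsubsection*{Materials with decoupled response to shear}
Let $R=\kappa J^b/b+S(K^2)$, where $1\le b<\gamma$ and $S$ is a polynomial of degree $k\geq1$ with non-negative coefficients. The reference state is stress-free, and $b=1$ gives Murnaghan's equation of state. Here $d=0$ and $p=2k$, so~\eqref{A} and~\eqref{Bc} hold for $\gamma\ge3/2$ and $k\ge\max(4,3\gamma/4)$. The energy is polyconvex~\cite{HN}, and by Young's inequality Appendix~\ref{existence} applies if $\frac1{2k}+\frac1{3b}<\frac13$. For instance, the five-term Arruda--Boyce polynomial meets all requirements when $3/2\le\gamma\le20/3$ and $10/7<b<\gamma$.

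\subsubsection*{Materials that stiffen under pressure}
Let $R=aK^pJ^d+a'J^b$ with $a,a'>0$, $1-\gamma<d<0$ and $1<b<\gamma$. The shear modulus grows like $\rho^{-d}$ at high density. For $\gamma\geq3/2$ and all sufficiently large $p$, conditions~\eqref{A} and~\eqref{Bc} hold and ground states exist.

\subsubsection*{Hadamard materials}
For $R=\alpha|F|^2+\beta|\cof F|^2$ with $\alpha>0$, $\beta\geq0$, we have $p=2$, $d=2/3$, $b=4/3$. Condition~\eqref{A} holds for $4/3<\gamma\le2$, while~\eqref{Bc} fails. For these materials we prove burial of the surface and loss of spherical symmetry along every low energy sequence, but we do not prove self-contact.

\section{Analysis of the large mass limit}\label{analysis}

We begin with the construction that bounds the energy from above. It refines toward the boundary in a self-similar way, like the branching patterns in models of martensite~\cite{KM}. We abbreviate ``piecewise linear'' to PL.

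\begin{theorem}\label{fold}
For every $\B$ there exists a regular deformation $y_*$ with bounded distortion such that $\rho_{y_*}=\rho_0$. It belongs to $W^{1,q}(\B)$ for all $q<3\gamma$.
\end{theorem}

\begin{proof}
We map $\B$ to a cube, fold the cube infinitely many times, and wrap the result around the origin.

{\it Step 1: a single fold.} Set
\[
\delta=2^{-(n+1)}<\tfrac12,\qquad \lambda=(\delta/4)^{1/3}=2^{-1-n/3}<\tfrac12 .
\]
Let $Q$ be a closed unit cube with a distinguished top face, and let the disc $D$ be the union of its other five faces. Choose four homotheties $S_1,\dots,S_4$ of ratio $\lambda$ such that the top faces of the cubes $S_iQ$ are centered in the four quarters of the top face of $Q$. As $\lambda<1/2$, these cubes are disjoint from each other and from $D$. The closure $Y$ of $Q\setminus\bigcup_iS_iQ$ is a PL ball of volume $1-\delta$. Its boundary contains the five disjoint discs $D,S_1D,\dots,S_4D$.

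In the target let $Z=[0,1]^2\times[0,1]$, with coordinates $(\xi,z)$, and let $D'=[0,1]^2\times\{1\}$. Define
\[
T_i(\xi,z)=\big(\tfrac12(\xi+e_i),\,\delta z\big),\qquad\{e_1,\dots,e_4\}=\{0,1\}^2 .
\]
Note that $S_i$ and $T_i$ have the same Jacobian $\delta/4$. Form an abstract polyhedron $Y'$ by attaching the four columns $\frac12([0,1]^2+e_i)\times[\delta,\frac12]$ to the slab $[0,1]^2\times[\frac12,1]$ along their faces $z=\frac12$ only. Thus neighboring columns are not glued along their sides. Then $Y'$ is a PL ball of volume $1-\delta$, and its boundary contains the five disjoint discs $D',T_1D',\dots,T_4D'$.

Fix a PL homeomorphism $\beta:D\to D'$ that preserves the orientations inherited from $\partial Q$ and $\partial Z$. The five maps $\beta$ and $T_i\beta S_i^{-1}:S_iD\to T_iD'$ preserve the orientations inherited from $\partial Y$ and $\partial Y'$. By Lemma~\ref{PL}(b) in Appendix~\ref{volume} they extend to a PL homeomorphism $Y\to Y'$ with Jacobian one. Composing with the natural projection of $Y'$ into $Z$, we obtain a PL map
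\[
g:Y\to[0,1]^2\times[\delta,1],
\]
which is onto, has Jacobian one and is injective off a null set.

{\it Step 2: iteration.} For a word $w=i_1\dots i_k$ of length $k\ge0$ let $S_w=S_{i_1}\cdots S_{i_k}$ and $T_w=T_{i_1}\cdots T_{i_k}$. Define
\[
f=T_w\,g\,S_w^{-1}\quad\text{on }S_wY .
\]
Distinct pieces meet only along the discs $S_wS_iD$, where both definitions equal $T_wT_i\beta S_i^{-1}S_w^{-1}$. The pieces cover $Q$ except for a Cantor set in the top face. Those contained in $S_wQ$ are mapped into $T_wZ$, whose diameter tends to zero as $k\to\infty$. Hence $f$ extends continuously to $Q$. The images of the pieces have disjoint interiors and cover $Z\cap\{z>0\}$. Thus $f:Q\to Z$ preserves volume and is injective off a null set. Writing $f=(f_\xi,f_z)$, we have on $S_wY$
\begin{equation}\label{fbounds}
\delta^{k+1}\le f_z\le\delta^k,\qquad|\nabla f_\xi|\le \frac{C}{(2\lambda)^k}=C\,2^{kn/3},\qquad|\nabla f_z|\le C\frac{\delta^k}{\lambda^k}=C\,2^{-2kn/3}.
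\end{equation}

Let $Q_0\supset Q$ be a cube of volume $2$ whose top face contains that of $Q$ in its interior. Let $Z_0$ be the pyramid with base $D'$ and apex $o=(\frac12,\frac12,4)$. Both $Z_0$ and the closure of $Q_0\setminus Q$ are PL balls of volume one. Applying Lemma~\ref{PL}(b) to $\beta$ once more, we extend $f$ to a continuous map $Q_0\to Z\cup Z_0$ which is PL outside $Q$, has Jacobian one and is injective off a null set.

{\it Step 3: wrapping.} There is a Lipschitz map $\nu$ of $[0,1]^2$ onto the unit sphere which is injective off a null set and has constant signed Jacobian. To obtain it, first map the square onto a disc by the concentric equal-area map~\cite{SC}. In the sector $|\xi_2|\le\xi_1$ of a centered square, this map sends $\xi$ to the point with polar coordinates $(\xi_1,\pi\xi_2/4\xi_1)$. Then map the disc onto a hemisphere by Lambert's equal-area projection. Finally double the longitude about a diameter of the boundary circle.

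For $z\in[0,2]$ let $\varrho(z)\in[0,1]$ be the radius outside which $\rho_0$ has mass $z/2$. Define $H:Z\cup Z_0\to\overline\UB$ by
\[
H(\xi,z)=\varrho(z)\,\nu(\xi)\ \text{ on }Z,\qquad H\big(o+s((\xi,1)-o)\big)=\varrho(2-s^3)\,\nu(\xi)\ \text{ for }0\le s\le1 .
\]
This map is continuous and injective off a null set. The volume element of $Z_0$ is $3s^2\,ds\,d\xi$, so $H$ pushes Lebesgue measure forward to $2\rho_0\,dx$. Replacing $\nu$ by $-\nu$ if necessary, its Jacobian is positive a.e. Since $|\varrho'|=(8\pi\varrho^2\rho_0(\varrho))^{-1}$ and $\varrho(2-s^3)\asymp s$, the map $H$ is Lipschitz on $Z_0$. On $Z$ we have $z\asymp(1-\varrho)^{n+1}$ by~\eqref{LE}. Hence
\[
\rho_0(\varrho(z))\asymp2^{-kn},\qquad|\varrho'(z)|\asymp2^{kn}\qquad\text{for }\delta^{k+1}\le z\le\delta^k .
\]
By~\eqref{fbounds}, $|\nabla(H\circ f)|\le C\,2^{kn/3}$ on $S_wY$. It follows that
\begin{equation}\label{qc}
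|\nabla(H\circ f)|\le C\rho_0(H\circ f)^{-1/3}\quad\text{a.e.\ in }Q_0 .
\end{equation}

Now let $\Phi:\overline\B\to Q_0$ be the map in Lemma~\ref{cube}, and set $y_*=H\circ f\circ\Phi$. This map is continuous on $\overline\B$, injective off a null set, and pushes Lebesgue measure forward to $\rho_0\,dx$. It is locally Lipschitz in $\B$, because $\Phi(\B)$ lies in the interior of $Q_0$. Its Jacobian is $1/\rho_0(y_*)$, so~\eqref{qc} says that its distortion is bounded. Finally, by~\eqref{LE},
\begin{equation}\label{Jint}
\int_\B(\det\nabla y_*)^a\,dX=\int_\UB\rho_0^{1-a}\,dx<\infty\qquad\text{for all }a<\gamma .
\end{equation}
Thus $\nabla y_*\in L^q$ for $q<3\gamma$.
\end{proof}

By~\eqref{scaled} and~\eqref{Jint}, $\Delta_M[y_*]$ is bounded independently of $M\ge1$. This gives the following.

\begin{corollary}\label{coro}
Every sequence of ground states with masses $M_j\to\infty$ is a low energy sequence.
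\end{corollary}

To locate the surface of the body we need a compactness lemma. We write $\rho_j$, $V_j$ and $J_j$ for the density, the potential and the Jacobian of $y_j$, and we set
\[
r=\frac p3-d\ge0,\qquad m=\frac p{1+r}.
\]
Thus $K^pJ^d=|F|^pJ^{-r}$. Condition~\eqref{A} reads $p-r\ge\gamma$ and implies $m>1$. The last inequality in~\eqref{Bc} is equivalent to $m>2$.

\begin{lemma}\label{compact}
Assume~\eqref{A}, and let $y_j$ be a low energy sequence. Then $\rho_j\to\rho_0$ in $L^1\cap L^\gamma$. Moreover there are a subsequence and a map $y\in W^{1,m}(\B;\R^3)$, which pushes Lebesgue measure forward to $\rho_0\,dx$, such that
\begin{itemize}
\item[(a)] $y_j\to y$ a.e.\ in $\B$ and a.e.\ on $\partial\B$, and $h\circ y_j\rightharpoonup h\circ y$ in $W^{1,m}$ for all $h\in C_c^\infty(\R^3)$;
\item[(b)] $1/J_j\to\rho_0(y)$ a.e., and $J_j^{1-\gamma}\to\rho_0(y)^{\gamma-1}$ in $L^1(\B)$;
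\item[(c)] $\int_\B|\nabla y|^p\rho_0(y)^r\,dX<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{excess}, $\rho_j$ is a minimizing sequence for $\mathcal{F}$. Hence $\|\rho_j\|_{L^\gamma}\to\|\rho_0\|_{L^\gamma}$ and, by our choice of translations, $\rho_j\to\rho_0$ in $L^1$. Convergence in $L^\gamma$ follows. By~\eqref{scaled},
\begin{equation}\label{shear}
\int_\B|\nabla y_j|^pJ_j^{-r}\,dX\le C .
\end{equation}
Young's inequality gives $|F|^m\le|F|^pJ^{-r}+J$. By~\eqref{area}, the integral of $J_j$ over $\{y_j\in\supp h\}$ is at most the volume of $\supp h$. Thus $h\circ y_j$ is bounded in $W^{1,m}$ for each $h\in C_c^\infty(\R^3)$.

Fix $\Theta\in C_c^\infty(\R^3;\R^3)$ with $\Theta(x)=x$ for $|x|\le2$. Along a subsequence, $\Theta\circ y_j$ converges to some $y$, weakly in $W^{1,m}$ and a.e. The set $\{|y_j|>1\}$ has measure $\int_{|x|>1}\rho_j\to0$. So, along a further subsequence, $y_j\to y$ a.e. This identifies the push-forward of Lebesgue measure by $y$ and the weak limits of $h\circ y_j$. As $m>1$, the traces of $h\circ y_j$ converge in $L^1(\partial\B)$. Taking $h$ supported in $\{|x|<2\}$ and equal to one on $\overline\UB$, we see that $|y_j|<2$ on $\partial\B$ outside a set whose area tends to zero. Taking then $h=\Theta$, we obtain $y_j\to y$ in measure on $\partial\B$. Passing to a subsequence proves (a).

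For $\eta>0$ the set where $|1/J_j-\rho_0(y_j)|>\eta$ has measure $\int_{\{|\rho_j-\rho_0|>\eta\}}\rho_j\,dx$, which tends to zero. Since $\rho_0$ is continuous, the first part of (b) holds along a subsequence. The second part follows from Scheff\'e's lemma, because
\[
\int_\B J_j^{1-\gamma}\,dX=\int\rho_j^\gamma\,dx\to\int\rho_0^\gamma\,dx=\int_\B\rho_0(y)^{\gamma-1}\,dX .
\]

By Egorov's theorem, $\B$ is exhausted up to a null set by increasing sets on which $\rho_0(y)$ is bounded below by a positive constant and $y_j$, $1/J_j$ converge uniformly. On such a set $\nabla y_j=\nabla(\Theta\circ y_j)$ for large $j$, so $\nabla y_j\rightharpoonup\nabla y$ in $L^m$. Now (c) follows from~\eqref{shear} and the weak lower semicontinuity of convex integrals.
\end{proof}

We can now prove that the surface is buried. If $\B$ is a ball or a spherical shell centered at the origin, we call a deformation spherically symmetric when, up to an isometry of physical space, it has the form $y(X)=\zeta(|X|)X/|X|$ with $\zeta\geq0$ monotone.

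\begin{theorem}\label{burial}
Assume~\eqref{A}. Let $y_j$ be a low energy sequence, for instance a sequence of ground states with $M_j\to\infty$. Then $\rho_j\to\rho_0$ in $L^1\cap L^\gamma$ and
\begin{equation}\label{buried}
\lim_{t\to0^+}\ \limsup_{j\to\infty}\ \Ha\big(\{X\in\partial\B:\ |y_j(X)|>1-t\}\big)=0 .
\end{equation}
If $\B$ is a ball or a spherical shell, then $y_j$ is not spherically symmetric for large $j$.
\end{theorem}

\begin{proof}
Let $y$ be a limit as in Lemma~\ref{compact}. We claim that
\begin{equation}\label{inside}
|y|<1\quad\text{a.e.\ on }\partial\B .
\end{equation}
Let $s=1-|y|\ge0$ be the depth, and for small $t>0$ let $L_t=\{X\in\B:t<s<2t\}$. By~\eqref{LE}, the set $\{s<2t\}$ has measure at most $Ct^{n+1}$, and $\rho_0(y)\ge ct^n$ on $L_t$. Apply the trace inequality in $W^{1,1}(\B)$ to $\min\{1,(2-s/t)_+\}$, and then H\"older's inequality. Using $n+1=n\gamma$ we obtain
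\begin{align*}
\Ha(\partial\B\cap\{s=0\})&\le Ct^{n+1}+\frac Ct\int_{L_t}|\nabla y|\,dX\\
&\le Ct^{n+1}+C\,t^{\frac np(p-r-\gamma)}\Big(\int_{L_t}|\nabla y|^p\rho_0(y)^r\,dX\Big)^{1/p}.
\end{align*}
The exponent of $t$ in the last term is non-negative by~\eqref{A}. The integral tends to zero with $t$ by Lemma~\ref{compact}(c). This proves~\eqref{inside}.

If~\eqref{buried} were false, there would be a subsequence and numbers $t_j\to0$ such that $|y_j|>1-t_j$ on subsets of $\partial\B$ with area bounded away from zero. This is incompatible with Lemma~\ref{compact}(a) and~\eqref{inside}.

Suppose finally that infinitely many $y_j$ are spherically symmetric. Each of them maps a component of $\partial\B$ onto a sphere that encloses all the mass. Fix $t\in(0,1)$. If this sphere contains a point with $|x|\le1-t$, then $\rho_j$ vanishes on the half-space beyond the tangent plane at $x$, where $\rho_0$ has mass at least $c(t)>0$. This is impossible for large $j$. Hence $|y_j|>1-t$ on a whole component of $\partial\B$, contradicting~\eqref{buried}.
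\end{proof}

{\it Remark.} For general low energy sequences, condition~\eqref{A} is sharp. Let $\B$ be a ball and $R=K^pJ^d$. The spherically symmetric deformation with density $\rho_0$ satisfies $|\nabla y|\asymp\det\nabla y=1/\rho_0(y)$. Its excess is therefore bounded whenever $\frac23p+d<\gamma$.

Theorem~\ref{burial} leaves open the possibility that the buried surface lines thin, empty fissures. To exclude this we use the balance of forces. Assume $\gamma\ge3/2$. By the Hardy--Littlewood--Sobolev inequality, the potential $V$ generated by a function $\rho$ satisfies
\begin{equation}\label{HLS}
\|\nabla V\|_{L^3}\le\big\|\,|\rho|*|x|^{-2}\big\|_{L^3}\le C\|\rho\|_{L^{3/2}} .
\end{equation}
The rescaled Kirchhoff stress of a deformation $y$ with finite excess is
\[
\tau=-\kappa J^{1-\gamma}\,\mathbb{I}+\varepsilon\ell^{-3d}\,\partial_FR(\ell\nabla y)\,(\ell\nabla y)^T,\qquad J=\det\nabla y .
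\]
By~\eqref{stress},
\begin{equation}\label{small}
\|\tau+\kappa J^{1-\gamma}\,\mathbb{I}\|_{L^1(\B)}\le C\varepsilon\,\Delta_M[y].
\end{equation}

\begin{definition}\label{free}
A regular deformation $y$ with finite excess is said to be free in the open set $U\subset\R^3$ if
\begin{equation}\label{balance}
\int_A\big(\tau:(\nabla v)(y)+\nabla V(y)\cdot v(y)\big)\,dX=0
\end{equation}
for all $v\in C_c^\infty(U;\R^3)$ and all relatively open and closed subsets $A$ of the compact set $y^{-1}(\supp v)\subset\overline\B$.
\end{definition}

Thus $y$ is free if each separate portion of material in $U$ is in equilibrium by itself.

\begin{lemma}\label{freelemma}
Let $\gamma\geq3/2$. A classical equilibrium is free in $\R^3$. A ground state $y$ is free in every open set $U$ that does not meet $\mathcal{C}[y]$.
\end{lemma}

\begin{proof}
Let $v$ and $A$ be as in Definition~\ref{free}, and let $A'=y^{-1}(\supp v)\setminus A$. For a classical equilibrium, the function equal to $v\circ y$ on $A$ and to zero elsewhere is $C^1$ on $\overline\B$. Multiplying the equilibrium equation by this function and integrating by parts gives~\eqref{balance}.

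Now let $y$ be a ground state and $w\in C_c^\infty(\R^3;\R^3)$. Following~\cite{Ball02,CL}, we use the variations $y+t\,w(y)$, which are regular deformations for small $|t|$. By~\eqref{stress} and Gronwall's inequality, the $t$-derivative of the elastic energy density is bounded by a constant times the value of this density at $t=0$. The $t$-derivative of the gravitational integrand is bounded by $C|y(X)-y(X')|^{-1}$. So we may differentiate under the integral sign. By~\eqref{HLS} the derivative of the gravitational energy can be written as $\int\rho_y\nabla V\cdot w\,dx$. We obtain
\begin{equation}\label{outer}
\int_\B\big(\tau:(\nabla w)(y)+\nabla V(y)\cdot w(y)\big)\,dX=0 .
\end{equation}

We claim that the compact sets $y(A)$ and $y(A')$ are disjoint. If $x$ belongs to both, then $y^{-1}(x)$ is the union of two disjoint, non-empty compact sets $A_1,A_2$. Since $x\in U$ is not a contact point, one of them, say $A_1$, does not meet $\partial\B$. Choose an open set $O\supset A_1$ with $\overline O\subset\B\setminus A_2$, so that $x\notin y(\partial O)$. Let $f\ge0$ be continuous, with $f(x)>0$ and $\int f=1$, and supported in a closed ball about $x$ that does not meet $y(\partial O)$. The integral formula for the Brouwer degree extends to continuous $W^{1,3}$ maps by mollification. It gives
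\[
\int_Of(y)\det\nabla y\,dX=\deg(y,O,x).
\]
The left hand side is positive, hence at least one. The integral over $\B\setminus\overline O$ is also positive, because $f(y)>0$ near $A_2$. This contradicts~\eqref{area} and proves the claim.

We can therefore choose a smooth function $\chi$ equal to one near $y(A)$ and to zero near $y(A')$. With $w=\chi v$, equation~\eqref{outer} becomes~\eqref{balance}.
\end{proof}

The next lemma is the key step. It states that free deformations of low energy cannot bury their surface.

\begin{lemma}\label{key}
Assume~\eqref{A} and~\eqref{Bc}. Let $y_j$ be a low energy sequence of regular deformations that converges to $y$ as in Lemma~\ref{compact}. Let $U$ be an open ball with $\overline U\subset\UB$, and suppose that $y_j$ is free in $U$ for all large $j$. Then $y(X)\notin U$ for a.e.\ $X\in\partial\B$.
\end{lemma}

\begin{proof}
{\it Step 1: the limit has an inverse.} Let $h\in C_c^\infty(\UB;\R^3)$, $u_j=h\circ y_j$ and $u=h\circ y$. These maps belong to $W^{1,3}$; for $u$ this follows from Lemma~\ref{compact}(c). Hence $\det\nabla u=\dv(u^1\,\nabla u^2\times\nabla u^3)$, and likewise for $u_j$. Since $m>2$, the weak continuity of minors~\cite{Ball77} gives $\nabla u_j^2\times\nabla u_j^3\rightharpoonup\nabla u^2\times\nabla u^3$ in $L^{m/2}$. As $u_j\to u$ boundedly a.e., we conclude that
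\[
(\det\nabla h)(y_j)\,J_j\to(\det\nabla h)(y)\det\nabla y
\]
in the sense of distributions. On the other hand,
\[
\int_{\{y_j\in\supp h\}}\Big|J_j-\frac1{\rho_0(y_j)}\Big|\,dX\le\int_{\supp h}\Big|1-\frac{\rho_j}{\rho_0}\Big|\,dx\to0,
\]
so the limit also equals $(\det\nabla h)(y)/\rho_0(y)$. Taking $h$ equal to the identity on larger and larger balls in $\UB$, we find
\[
\det\nabla y=1/\rho_0(y)\quad\text{a.e.\ in }\B .
\]
It follows that $\int_{\{y\in G\}}\det\nabla y\,dX$ equals the volume of $G$, for every Borel set $G\subset\UB$. By the area formula, after a null set is removed from $\B$, almost every $x\in\UB$ has exactly one preimage $\varphi(x)$. The map $\varphi:\UB\to\B$ is measurable, and $\varphi\circ y$ is the identity a.e.

{\it Step 2: the inverse belongs to $W^{1,2}(U)$.} Fix $i\in\{1,2,3\}$ and let $\Sigma_t=\overline\B\cap\{X_i=t\}$. Let $\Theta$ be as in the proof of Lemma~\ref{compact}. By the theorems of Sard and Fubini and by Fatou's lemma, the following holds for a.e.\ $t$. The set $\Sigma_t$ is empty or is a compact planar region with smooth boundary. The maps $\Theta\circ y_j$ converge to $y$ a.e.\ on $\Sigma_t$, and a subsequence, depending on $t$, is bounded in $W^{1,m}(\Sigma_t)$.

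Fix such a $t$. As $m>2$, the subsequence converges uniformly on $\Sigma_t$ to the continuous representative of $y|_{\Sigma_t}$. Let $\Gamma_t$ be the image of this representative, which is a compact set. The area formula for continuous $W^{1,m}$ maps of planar regions, $m>2$, see~\cite{MM}, gives
\begin{equation}\label{slice}
\Ha(\Gamma_t\cap U')\le\int_{\Sigma_t\cap\{y\in U'\}}|\nabla y|^2\,d\Ha<\infty\qquad\text{for all open sets }U'\subset U .
\end{equation}

Let $v\in C_c^\infty(U\setminus\Gamma_t;\R^3)$. By uniform convergence, and because $\Theta$ is the identity on $U$, the set $y_j(\Sigma_t)$ does not meet $\supp v$ for large $j$ in the subsequence. Hence $y_j^{-1}(\supp v)\cap\{X_i<t\}$ is an admissible set $A$ in~\eqref{balance}, and
\[
\int_{\B\cap\{X_i<t\}}\big(\tau_j:(\nabla v)(y_j)+\nabla V_j(y_j)\cdot v(y_j)\big)\,dX=0 .
\]
By~\eqref{small} and Lemma~\ref{compact}(b), $\tau_j\to-\kappa\rho_0(y)^{\gamma-1}\mathbb{I}$ in $L^1(\B)$. By~\eqref{HLS},
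\[
\int_\B|\nabla V_j(y_j)-\nabla V_0(y_j)|\,dX\le C\|\rho_j\|_{L^{3/2}}\|\rho_j-\rho_0\|_{L^{3/2}}\to0,
\]
and $\nabla V_0$ is bounded and continuous. We can therefore pass to the limit. Changing variables to $x=y(X)$ and using~\eqref{LE}, we obtain
\[
0=\int_{\{\varphi_i<t\}}\big(-P_0\dv v+\rho_0\nabla V_0\cdot v\big)\,dx=-\int_{\{\varphi_i<t\}}\dv(P_0v)\,dx .
\]
The pressure $P_0$ is smooth and positive in $U$, so $P_0v$ is an arbitrary test field in $U\setminus\Gamma_t$. Hence the characteristic function of $\{\varphi_i<t\}$ is a.e.\ constant on each component of $U\setminus\Gamma_t$. The part of the measure-theoretic boundary of $\{\varphi_i<t\}$ that lies in $U$ is thus contained in $\Gamma_t$.

A set whose measure-theoretic boundary has finite area is a set of finite perimeter, and its perimeter measure is the area measure on that boundary~\cite[4.5.6, 4.5.11]{Fed}. We apply this to $U\cap\{\varphi_i<t\}$. The coarea formula~\cite[Theorem~3.40]{AFP} and~\eqref{slice} then bound the total variation of $\varphi_i$ in every open set $U'\subset U$:
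\[
|D\varphi_i|(U')=\int_\R\mathrm{Per}(\{\varphi_i<t\};U')\,dt\le\int_{\{y\in U'\}}|\nabla y|^2\,dX=\int_{U'}\rho_0\,|\nabla y(\varphi)|^2\,dx .
\]
Thus $D\varphi_i$ is absolutely continuous and $|\nabla\varphi_i|\le\rho_0|\nabla y(\varphi)|^2$. Since $p\ge4$, Lemma~\ref{compact}(c) gives $\nabla y(\varphi)\in L^4(U)$. We conclude that $\varphi\in W^{1,2}(U)$.

{\it Step 3: the Piola identity for the inverse.} Up to a null set, the domain of a Sobolev map is a countable union of sets on which the map and its gradient agree with those of a $C^1$ map. Moreover the preimage under $y$ of a null set is null. We may therefore differentiate the identity $\varphi(y(X))=X$ a.e.\ in $\{y\in U\}$, which gives $\nabla\varphi=(\nabla y(\varphi))^{-1}$ a.e.\ in $U$. By Step 1, the $i$-th row of $\cof\nabla\varphi$ is $\rho_0\,\partial_iy(\varphi)$.

This vector field belongs to $L^2(U)$. It is divergence-free, being the cross product of the gradients of two $W^{1,2}$ functions. Hence it is orthogonal to the gradient of every function in $W^{1,2}_0(U)$. We choose the function $f\,g(\varphi)$, with $f\in C_c^\infty(U)$ and $g\in C^\infty(\R^3)$, and obtain
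\begin{align*}
0&=\int_U\rho_0\big(g(\varphi)\,\partial_iy(\varphi)\cdot\nabla f+f\,(\partial_ig)(\varphi)\big)\,dx\\
&=\int_\B\partial_i\big(g\,f(y)\big)\,dX=\int_{\partial\B}g\,f(y)\,N_i\,d\Ha .
\end{align*}
As $g$ and $i$ are arbitrary, $f(y)=0$ a.e.\ on $\partial\B$. Using countably many functions $f$ completes the proof.
\end{proof}

{\it Remark.} Step 3 is a variant, applied to the inverse map, of the argument of M\"uller, Qi and Yan~\cite{MQY} that excludes cavitation. For the relation between surfaces in contact and jumps of the inverse, compare~\cite{HMC}.

We are now in a position to prove the main result. The distance from the empty set is understood to be infinite.

\begin{theorem}\label{contact}
Let the material be asymptotically polytropic and satisfy~\eqref{A} and~\eqref{Bc}. Then, for every reference shape $\B$, there exists $M_*$ such that every ground state of mass $M\ge M_*$ has a non-empty contact set and is not a classical equilibrium. More precisely:
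\begin{itemize}
\item[(i)] for every $\eta>0$, all ground states $y$ of sufficiently large mass satisfy
\[
\Ha\big(\{X\in\partial\B:\ \dist(y(X),\mathcal{C}[y])>\eta\}\big)<\eta;
\]
\item[(ii)] the excess of the ground states is bounded independently of $M\geq1$, whereas $\Delta_{M_j}[y_j]\to\infty$ for every sequence of classical equilibria with $M_j\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that (i) fails for some $\eta\in(0,1)$ along a sequence of ground states $y_j$ with $M_j\to\infty$. By Corollary~\ref{coro} we may assume that $y_j$ converges to some $y$ as in Lemma~\ref{compact}. By the Arzel\`a--Ascoli theorem we may also assume that the functions
\[
\theta_j(x)=\min\{1,\dist(x,\mathcal{C}[y_j])\}
\]
converge locally uniformly to a continuous function $\theta$. Let $U$ be a ball with closure in $\UB\cap\{\theta>0\}$. For large $j$ it does not meet $\mathcal{C}[y_j]$, so $y_j$ is free in $U$ by Lemma~\ref{freelemma}. By Lemma~\ref{key}, $y\notin U$ a.e.\ on $\partial\B$. Countably many such balls cover $\UB\cap\{\theta>0\}$, and $y\in\UB$ a.e.\ on $\partial\B$ by~\eqref{inside}. Hence $\theta(y)=0$, and so $\theta_j(y_j)\to0$, a.e.\ on $\partial\B$. This contradicts the choice of the sequence and proves (i). Taking $\eta<\Ha(\partial\B)$ shows that the contact set is non-empty for large mass.

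The first statement in (ii) follows by comparison with $y_*$. If the second failed, there would be a low energy sequence of classical equilibria converging to some $y$ as in Lemma~\ref{compact}. Lemmas~\ref{freelemma} and~\ref{key} would give $y\notin\UB$ a.e.\ on $\partial\B$, contradicting~\eqref{inside}.
\end{proof}

{\it Remark.} By (i) and Theorem~\ref{burial}, contact takes place at a depth comparable with the radius of the body. Since classical equilibria are allowed to touch themselves, (ii) also excludes smooth ground states whose folds merely graze each other without transmitting force.

{\it Remark.} The mass enters the proofs only through $\ell\le1$ and $\varepsilon\to0$. If $R$ is replaced by $\mu R$, then $\varepsilon$ is replaced by $\mu\varepsilon$. Hence Theorems~\ref{burial} and~\ref{contact} also hold in the limit $\mu\to0$, uniformly for $M\ge1$. In that limit one may allow $d=1-\gamma$, i.e., a shear modulus that is a small multiple of the pressure.

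{\it Remark.} The proofs give no explicit value of $M_*$. They do not decide whether classical equilibria of large mass can be local minimizers of the energy, nor what happens to the ground states when~\eqref{A} fails.

\appendix

\section{Appendix: Volume-preserving maps}\label{volume}

The PL manifolds below are compact, connected, oriented, three-dimensional and built from Euclidean simplices, so that they carry a volume measure. Part (a) of the next lemma is the PL version of Moser's theorem, due to Henriques and Pak~\cite{HP}. We include a proof because we need to keep the boundary values.

\begin{lemma}\label{PL}
Let $Y,Y'$ be PL manifolds of equal volume.
\begin{itemize}
\item[(a)] Every orientation-preserving PL homeomorphism $Y\to Y'$ agrees on $\partial Y$ with a PL homeomorphism of Jacobian one.
\item[(b)] Let $Y,Y'$ be balls. Let $D_1,\dots,D_k\subset\partial Y$ and $D_1',\dots,D_k'\subset\partial Y'$ be two families of pairwise disjoint PL discs. Then any orientation-preserving PL homeomorphisms $D_i\to D'_i$ have a common extension to a PL homeomorphism $Y\to Y'$ of Jacobian one.
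\end{itemize}
\end{lemma}

\begin{proof}
(a) Pull back the volume of $Y'$ to $Y$. On a suitable triangulation we then have two measures of equal mass, each with constant positive density on every tetrahedron. It suffices to carry one to the other by a PL homeomorphism of $Y$ that fixes $\partial Y$.

Any two tetrahedra are joined by a chain of tetrahedra with common faces. Hence one measure is obtained from the other by finitely many transfers of mass between neighbors. Making the transfers in small installments keeps all the masses positive. So it is enough to treat two tetrahedra with a common face, by a map that fixes the boundary of their union.

Identify this union, affinely on each half, with a bipyramid that has apexes $(0,0,\pm1)$ and whose common face is horizontal and centered at the origin. Subdivide at the origin, and move the origin to $(0,0,s)$ with $|s|<1$. The resulting PL homeomorphism fixes the boundary, and has Jacobian $1-s$ on the upper half and $1+s$ on the lower half. For $s=(a_--a_+)/(a_-+a_+)$ it carries the measure with densities $a_+$ above and $a_-$ below to the uniform measure of the same mass. Composing one such map with the inverse of another gives the transfer.

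(b) By the disc theorem of PL topology~\cite[Chapter 3]{RS}, applied to one disc at a time, the given maps extend to an orientation-preserving PL homeomorphism between the spheres $\partial Y$ and $\partial Y'$. Extend it to the balls by coning and apply (a).
\end{proof}

\begin{lemma}\label{cube}
Let $Q_0$ be a closed cube of volume $2$. There is a Lipschitz map $\Phi:\overline\B\to Q_0$ with $\det\nabla\Phi=2$ a.e.\ that maps $\B$ injectively onto an open subset of $Q_0$ of full measure.
\end{lemma}

\begin{proof}
We first replace $\B$ by a polyhedron. By Whitney's triangulation theorem~\cite[Chapter IV]{Wh}, there are polyhedral surfaces of the form $\{X+a(X)N(X):X\in\partial\B\}$, with $a$ Lipschitz and $\sup|a|$ arbitrarily small. Fix a smooth cut-off function $\chi$ with small support and $\chi(0)=1$. For small $\sup|a|$ the map
\[
X+sN(X)\mapsto X+\big(s+a(X)\chi(s)\big)N(X),\qquad X\in\partial\B,
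\]
extended by the identity, is a bi-Lipschitz map $\Psi$ of $\overline\B$ onto a PL manifold $\mathcal{P}\subset\R^3$. Its derivative is triangular in normal coordinates. Hence its Jacobian contains no derivatives of $a$, and is a positive Lipschitz function.

By the theorem of Dacorogna and Moser~\cite{DM}, every positive H\"older continuous function on $\overline\B$ with mean value one is the Jacobian of a $C^1$ diffeomorphism $u$ of $\overline\B$. We choose $u$ with Jacobian proportional to that of $\Psi$. Then $\Psi\circ u^{-1}:\overline\B\to\mathcal{P}$ is bi-Lipschitz with constant Jacobian.

Next triangulate a large cube containing $\mathcal{P}$, in such a way that $\mathcal{P}$ is a subcomplex. Order the remaining tetrahedra so that each has a face in common with $\mathcal{P}$ or with an earlier one. Attach abstract copies of them in this order, each along one such face only, and call the result $\mathcal{P}'$. Attaching a ball along a boundary disc does not change the PL homeomorphism type~\cite[Chapter 3]{RS}. So, by Lemma~\ref{PL}(a) and a dilation, there is a PL homeomorphism $\mathcal{P}\to\mathcal{P}'$ with constant positive Jacobian.

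The natural map of $\mathcal{P}'$ onto the cube is an isometry on each tetrahedron. It is injective on the interior of $\mathcal{P}'$, which consists of the interior of $\mathcal{P}$, the open attached tetrahedra and the open attaching faces. Composing all these maps with a similarity onto $Q_0$ gives $\Phi$. The set $\Phi(\B)$ is open by invariance of domain.
\end{proof}

\section{Appendix: Existence of ground states}\label{existence}

For completeness we recall how the direct method of~\cite{Ball77,CN,CL} applies when $W$ is polyconvex and $R(F)\ge c|F|^q-C$ with $q>3$. Fix $M$ and take a minimizing sequence $y_k$. Both terms in~\eqref{excess} are bounded. By the Hardy--Littlewood--Sobolev and H\"older inequalities, the gravitational term of $\mathcal{F}[\rho]$ is at most $C\|\rho\|_{L^\gamma}^{\gamma/(3\gamma-3)}$ in absolute value. The exponent is smaller than $\gamma$, so the densities are bounded in $L^\gamma$.

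After translations, a subsequence converges weakly in $W^{1,q}$ and uniformly to a map $y$. By~\cite{Ball77} the elastic energy is lower semicontinuous and $\det\nabla y>0$ a.e. By~\cite{CN}, $y$ is injective off a null set. Young's convolution inequality shows that the pairs of points at distance less than $\eta$ contribute at most $C\eta^{1/2}\|\rho_{y_k}\|^2_{L^{4/3}}$ to the gravitational energy. The rest of the kernel is bounded and continuous. Hence the gravitational energy converges, and $y$ is a ground state.

\end{document}
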